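\documentclass{amsart}
\usepackage{amssymb}
\title[QKZ equation of type $G_2$]
{The general solution of the quantum Knizhnik--Zamolodchikov equation of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cv}{\operatorname{conv}}
\allowdisplaybreaks

\begin{document}
\begin{abstract}
We give an explicit $q$-hypergeometric formula for the basic Harish-Chandra
series of type $G_2$, with arbitrary spectral parameter and two independent
Hecke parameters. It yields a fundamental system of solutions of Cherednik's
quantum Knizhnik--Zamolodchikov equation of this type. The formula comes from a
contiguity relation that links the variable to the spectral parameter, and from
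an explicit expression for the complex powers of the operators in that relation.
\end{abstract}
\maketitle

\section{Introduction}

Cherednik \cite{C} attached a quantum Knizhnik--Zamolodchikov (QKZ) equation to
every root system. Mimachi \cite{Mi} took up the problem of solving it
explicitly outside type $A$, and found a solution of type $C_n$ for spectral
parameters on a line.

For a general spectral parameter, the problem is to compute the basic
Harish-Chandra series, that is, the asymptotically free eigenfunction of the
Macdonald operators. This series exists for all root systems \cite{St2}, and
Noumi and Shiraishi \cite{NS} computed it in type $A$. Stokman
\cite[\S1.3]{St2} noted that no other explicit expression was known, even in
rank two. For the other classical types there are binomial and branching
formulas for the polynomial solutions \cite{Ok,vDE}. For the exceptional types
one has the alcove walk formula \cite{RY} and the iterative construction of
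\cite{Ch}. In these the number of steps grows with the weight or with the
multiplicity, which must be integral.

In this paper we solve the problem for $G_2$. Theorem \ref{main} expresses the
Harish-Chandra series through two explicit Jackson sum operators, applied to the
series of type $A_2$. The number of summations is fixed, and both Hecke
parameters and both spectral parameters are free. To our knowledge this is the
first formula of its kind for an exceptional root system.

The usual shift operator changes the multiplicities by one, but we cannot
compute its powers directly. We replace it by an identity between two seven-term
operators, one acting on the variable and the other on the spectral parameter
(Proposition \ref{contig}). These operators are conjugate to operators with a
single shift (Proposition \ref{wave}). So the identity can be iterated a
non-integral number of times, until the short roots disappear.

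Several tools are borrowed. Operators in both sets of variables occur in the
type $A$ recursion of \cite{NS}. Section 4 uses Chalykh's Baker--Akhiezer
functions and his Newton polygon argument \cite{Ch}. The operators $Q_n$ are
$G_2$ versions of those of Di Francesco and Kedem \cite{DK}. Lemma \ref{chain}
is modelled on the Baxter operator of the $q$-Toda chain of type $A$
\cite{GLO,SS}.

We fix $0<q<1$, and put $(a)_\infty=\prod_{i\ge0}(1-aq^i)$ and
$(a)_n=(a)_\infty/(aq^n)_\infty$ for $n\in\mathbb Z$. The sign $\doteq$ means
equality up to a nonzero constant factor.

\section{QKZ equation of type $G_2$}

Let $R$ be of type $G_2$, with short simple root $\alpha$, long simple root
$\beta$, positive root cone $Q_+$ and Weyl group $W$. Recall that $-1\in W$.
The positive roots are
\[
\alpha,\quad \alpha+\beta,\quad \eta=2\alpha+\beta\quad\text{(short)},\qquad
\beta,\quad 3\alpha+\beta,\quad \theta=3\alpha+2\beta\quad\text{(long)}.
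\]
The letter $a$ denotes any root, and $\gamma$ always denotes a long root. For
$k=(k_s,k_l)\in\mathbb R^2$, let $k_a$ be $k_s$ or $k_l$ according to the length
of $a$. Put
\[
t_a=q^{k_a},\qquad \rho_k=k_s\eta+k_l\theta,\qquad
\rho_k^\vee=k_s\eta^\vee+k_l\theta^\vee,\qquad \rho^\vee=\eta^\vee+\theta^\vee .
\]
We write $k+n=(k_s+n,k_l+n)$.

We use monomials $x^\mu$ for weights $\mu$ and $y^\nu$ for coweights $\nu$. The
shifts are $T_\nu x^\mu=q^{\br{\mu,\nu}}x^\mu$ and
$T^\vee_\mu y^\nu=q^{\br{\mu,\nu}}y^\nu$. The plane wave
$E=\exp(\br{\log y,\log x}/\log q)$ satisfies
\[
T_\nu E=y^\nu E,\qquad T^\vee_\mu E=x^\mu E .
\]
The dual system $R^\vee$ is again of type $G_2$. Its highest root is $\eta^\vee$,
and $a^\vee$ carries the multiplicity $k_a$. Any operator $O$ in $x$ built from
$R$ has a counterpart $O^\vee$ in $y$ built from $R^\vee$. Operators in $x$
commute with operators in $y$.

The Macdonald operator is
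\[
M=\sum_\gamma A_\gamma(T_{\gamma^\vee}-1),\qquad
A_\gamma=\frac1{t_st_l^2}\,\frac{1-qt_lx^\gamma}{1-qx^\gamma}
\prod_{\br{a,\gamma^\vee}>0}\frac{1-t_ax^a}{1-x^a}.
\]
The \emph{Harish-Chandra series} is the solution
\begin{equation}\label{Phi}
\Phi_k=E\,x^{\rho_k}y^{\rho^\vee-\rho_k^\vee}
\prod_{a>0}\frac{(qy^{a^\vee})_\infty}{(t_ay^{a^\vee})_\infty}
\sum_{\lambda\in Q_+}\Gamma_\lambda(y)x^\lambda,\qquad \Gamma_0=1,
\end{equation}
of $M\Phi_k=\sum_\gamma(y^{\gamma^\vee}-q^{\br{\rho_k,\gamma^\vee}})\Phi_k$.

This equation is a recursion in which $\Gamma_\lambda$ has the coefficient
$\sum_\gamma y^{\gamma^\vee}(q^{\br{\lambda,\gamma^\vee}}-1)$. If
$\lambda\notin\mathbb Z\alpha$, multiply the recursion by $y^{\theta^\vee}$. If
$\lambda\in\mathbb Z\alpha$, the power $y^{-\theta^\vee}$ does not occur, and we
multiply by $y^{(3\alpha+\beta)^\vee}$. In both cases all negative powers
disappear, and the coefficient of $\Gamma_\lambda$ gets a nonzero constant term.
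Hence the rational function $\Gamma_\lambda$ satisfies
\begin{equation}\label{poly}
\Gamma_\lambda\in\C[t_s^{\pm1},t_l^{\pm1}][[y^{\alpha^\vee},y^{\beta^\vee}]].
\end{equation}

The QKZ equation of type $G_2$ is a compatible system $T_\nu f=S_\nu(x,y)f$,
indexed by the coweight lattice. Here $f$ takes values in the $12$-dimensional
principal series of the affine Hecke algebra with central character $y$. The
rational matrices $S_\nu$ are products of the $R$-matrices of the affine roots
$a+m\delta$; see \cite{C,Ka} and \cite[\S2]{Mi}. We need only the following
facts from \cite[Theorem 5.16]{St1} and \cite[\S1]{St2}.
\begin{enumerate}
\item[(i)] The series in \eqref{Phi} converges for small
$x^\alpha,x^\beta,y^{\alpha^\vee},y^{\beta^\vee}$, and it continues
meromorphically.
\item[(ii)] For generic $y$ there is a fundamental system of solutions $f_w$
$(w\in W)$ with $\varepsilon(f_w)=\Phi_k(x,wy)$, where $\varepsilon$ is the
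Cherednik--Matsuo functional. These twelve functions are linearly independent
over the shift invariant functions.
\end{enumerate}
By (ii), some Casorati determinant of the $\Phi_k(x,wy)$ is nonzero. So twelve
of the equations $\varepsilon(S_\nu f_w)=T_\nu\Phi_k(x,wy)$ determine $f_w$ by
Cramer's rule. Thus solving the QKZ equation amounts to computing $\Phi_k$.

If $k_s=0$, then $M$ is a Macdonald operator of the system $A_2$ of long roots.
Put $\tau=t_l$, $y_1=y^{\beta^\vee}$ and $y_2=y^{(3\alpha+\beta)^\vee}$. In this
case \cite[Theorem 1.3]{NS} gives
\begin{multline}\label{A2}
\sum_\lambda\Gamma_\lambda x^\lambda=\sum_{i,j,l\ge0}
\frac{(\tau)_i(\tau)_j(\tau)_l}{(q)_i(q)_j(q)_l}
\Bigl(\frac q\tau\Bigr)^{i+j+l}x^{i\beta+j\theta+l(3\alpha+\beta)}\\
\times\frac{(q^{j-l}\tau y_1)_i(\tau y_1)_j(q^{1-l}y_1/\tau)_j(\tau y_1y_2)_j(\tau y_2)_l}
{(q^{j-l+1}y_1)_i(qy_1)_j(q^{-l}y_1)_j(qy_1y_2)_j(qy_2)_l}.
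\end{multline}

\section{Jackson sums and main result}

We take the coordinates $u=x^{2\alpha+\beta}$ and $v=x^{\alpha+\beta}$, so that
\[
x^\alpha=u/v,\qquad x^\beta=v^2/u,\qquad x^{3\alpha+\beta}=u^2/v,\qquad x^\theta=uv .
\]
The $q$-shifts in $u$ and $v$ are $T_u=T_{(3\alpha+\beta)^\vee}$ and
$T_v=T_{\beta^\vee}$. Their product is $T_{\theta^\vee}$. With all indices
nonnegative, define
\[
e_{ij}(w)=\frac{(-1)^{i+j}q^{\binom{i+j}2}}
{(q)_i(q)_j(q^{j-i+1}/w)_i(q^{i-j+1}w)_j},
\]
\begin{multline}\label{C}
C_{mn}(u,v)=\frac1{(qu^2)_m(quv)_n}\sum_{\substack{i+r=m\\ l+j+s=n}}
\frac{(-v)^lq^{\binom{l+1}2}}{(q)_l(qv^2/u)_l}\,(qu)^{m+n-l}\\
\times q^{rs+(l+j)r+is}\,v^ru^s\,
\frac{e_{ij}(q^{-l}u/v)\,e_{rs}(q^{i-l-j}u/v)}{(qu^2/v)_{i-l-j}\,(qv)_{l+j-i}},
\end{multline}
and
\begin{align*}
\overline C_{mn}(u,v)&=(-u)^m(-v)^nq^{\binom m2+\binom n2}\,
\frac{q^mu-q^nv}{u-v}\,C_{mn}\Bigl(\frac1{q^mu},\frac1{q^nv}\Bigr),\\
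g_{mn}(u,v)&=(-q^{-2})^{m+n}q^{mn-3\binom m2-3\binom n2}u^{n-3m}v^{m-3n}.
\end{align*}
With $\Pi=\prod_{a>0,\,a\ne\alpha}(qx^a)_\infty$, we introduce the five-fold
Jackson sum operators
\[
K=\Pi\sum_{m,n\ge0}g_{mn}C_{mn}T_u^mT_v^n,\qquad
\overline K=\Bigl(\sum_{m,n\ge0}g_{mn}\overline C_{mn}T_u^mT_v^n\Bigr)\Pi^{-1}.
\]
They lie in the ring $\mathcal O[[T_u,T_v]]$, where
$\mathcal O_+=\C[[x^\alpha,x^\beta]]$ and
$\mathcal O=\mathcal O_+[x^{-\alpha},x^{-\beta}]$. For $j,j'\in\C$, put
\begin{equation}\label{Lambda}
\Lambda(j,j')=K\,\frac1{(q^{1-j'}x^\theta)_\infty}\;
x^{(j'-j)\theta}\,T_{(j-j')\theta^\vee}\,(q^{1-j}x^\theta)_\infty\,\overline K .
\end{equation}

Next we define the seven-term operators. For $n\in\mathbb Z$, let
\begin{gather*}
c_\gamma=\frac1{1-qx^\gamma}\prod_{\br{a,\gamma^\vee}>0}\frac1{1-x^a},\qquad
\kappa=-\sum_\gamma(qx^\gamma)^3c_\gamma,\\
Q_n=\sum_\gamma(qx^\gamma)^nc_\gamma T_{\gamma^\vee}+\kappa,\qquad
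L(j)=Q_3-q^{-j}Q_2 .
\end{gather*}
The following two propositions are proved in Sections 4 and 5.

\begin{prop}\label{contig}
For all $k$ we have $L(k_l)\,\Phi_k\doteq L^\vee(-k_s)\,\Phi_{k+1}$.
\end{prop}

\begin{prop}\label{wave}
We have $\overline K=K^{-1}$, and
\[
Q_n=K\,q^{n-1}x^{(4-n)\theta}\,T_{-\theta^\vee}\,K^{-1}\qquad\text{for } n=2,3 .
\]
\end{prop}

Our main result is the following.

\begin{thm}\label{main}
For all $k_s,k_l$, the Harish-Chandra series of type $G_2$ is
\begin{equation}\label{formula}
\Phi_{(k_s,k_l)}\doteq
\Lambda^\vee(1,\,1-k_s)\;\Lambda(k_l-k_s,\,k_l)\;\Phi_{(0,\,k_l-k_s)} .
\end{equation}
Here $\Lambda$ is given by \eqref{Lambda}, and the last factor is given by
\eqref{Phi} and \eqref{A2} with $\tau=t_l/t_s$. For generic $y$, the twelve
functions obtained by replacing $y$ with $wy$ $(w\in W)$ determine a fundamental
system of solutions of the QKZ equation of type $G_2$.
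\end{thm}

The right-hand side is an iterated $23$-fold sum of $q$-hypergeometric terms.
It is to be read in power series. One first multiplies out each $\Lambda$, and
then applies it term by term; the proof shows that this is legitimate. Every
Taylor coefficient is then a finite sum. The omitted constant is the power of
$q$ that makes the leading coefficient equal to $1$.

\begin{proof}
Proposition \ref{wave} and $\br{\theta,\theta^\vee}=2$ give
\begin{equation}\label{group}
\begin{gathered}
\Lambda(j,j+1)=Kx^\theta(1-q^{-1-j}x^\theta)T_{-\theta^\vee}K^{-1}=q^{-2}L(j),\\
\Lambda(j',j'')\Lambda(j,j')\doteq\Lambda(j,j''),\qquad \Lambda(j,j)=1 .
\end{gathered}
\end{equation}
Write $\Lambda(j,j+n)=x^{n\theta}T_{-n\theta^\vee}\Lambda^0$. By \eqref{Lambda},
the coefficient of each monomial $x^\mu T_u^rT_v^s$ in $\Lambda^0$ is a Laurent
polynomial in $q^j$ and $q^n$. For $n=1$, Lemma \ref{order} below shows that
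$\Lambda^0$ lies in $\mathcal O_+[[T_u,T_v]]$. By \eqref{group} the same holds
for every positive integer $n$, and hence for every $n\in\C$. The constant term
of $\Lambda^0$ is $1$.

Now $T_u$ and $T_v$ multiply $E$ by $y^{\alpha^\vee+\beta^\vee}$ and
$y^{\beta^\vee}$. So $\Lambda^0$ acts on each space
\[
E\,x^\mu y^\nu\,\C[[x^\alpha,x^\beta,y^{\alpha^\vee},y^{\beta^\vee}]],
\]
with finitely many contributions to each coefficient. The same is true of its
dual.

Apply Proposition \ref{contig} $n$ times, and use that operators in $x$ and in
$y$ commute. For every positive integer $n$ we obtain
\begin{equation}\label{iter}
\Lambda(k_l,k_l+n)\,\Phi_k\doteq\Lambda^\vee(1-k_s-n,\,1-k_s)\,\Phi_{k+n}.
\end{equation}
For any $n$, each side is a constant times
$Ex^{\rho_k+n\theta}y^{\rho^\vee-\rho_k^\vee-n\theta^\vee}$ times a power series
with constant term $1$. By \eqref{poly}, the coefficients of these two series are
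Laurent polynomials in $q^n$. Therefore \eqref{iter} holds for all real $n$.

In \eqref{iter}, replace $k$ by $(0,k_l-k_s)$ and $n$ by $k_s$. Then apply
$\Lambda^\vee(1,1-k_s)$ and use \eqref{group}. This gives \eqref{formula}. The
last assertion follows from Section 2.
\end{proof}

\section{Proof of Proposition \ref{contig}}

Call a $W$-invariant operator $\sum_\gamma d_\gamma T_{\gamma^\vee}+d_0$
\emph{admissible} if all $d_\gamma/c_\gamma$ and $d_0+\sum_\gamma d_\gamma$ are
Laurent polynomials. We often use the following remark. A function invariant
under a reflection cannot have a simple pole along the fixed divisor of that
reflection. Every root of $G_2$ is primitive in the weight lattice, so the
divisors $x^a=q^j$ are irreducible.

An admissible operator preserves the $W$-invariant Laurent polynomials $f$.
Indeed $(T_{\gamma^\vee}-1)f$ is divisible by $1-qx^\gamma$, and the remark
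removes the poles on $x^a=1$.

\begin{lem}\label{order}
The operators $Q_n$ are admissible. Moreover:
\begin{enumerate}
\item[(a)] For $n=1,2,3$, the coefficients of $Q_n$ lie in $x^\theta\mathcal O_+$.
\item[(b)] For $n=0,-1$, they lie in $x^{n\theta}\mathcal O_+$, and the lowest
term of $Q_n$ is $q^nx^{n\theta}T_{\theta^\vee}$.
\item[(c)] The lowest term of $L(j)$ is
$q^2x^\theta T_{-\theta^\vee}(1-T_{\beta^\vee})$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\sum_\gamma((qx^\gamma)^n-(qx^\gamma)^3)c_\gamma$ is invariant,
and its only possible poles are simple poles on $x^a=1$. So it is a Laurent
polynomial. Next,
\begin{equation}\label{cminus}
c_{-\gamma}=\frac{q^{-1}x^{4\gamma}}{1-x^\gamma/q}
\prod_{\br{a,\gamma^\vee}>0}\frac1{1-x^a}.
\end{equation}
For $\gamma>0$, the coefficients of $T_{\gamma^\vee}$ and $T_{-\gamma^\vee}$ in
$Q_n$ therefore have the lowest exponents $n\gamma+\sigma_\gamma$ and
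$(4-n)\gamma+\sigma_\gamma$, where
\[
\sigma_\theta=0,\qquad \sigma_{3\alpha+\beta}=\beta,\qquad \sigma_\beta=4\alpha+\beta .
\]
For $n=3$, the exponent $\theta$ occurs only for the roots $-\theta$ and
$-(3\alpha+\beta)$, with coefficients $q^2$ and $-q^2$. These cancel in
$\kappa$. All three assertions follow.
\end{proof}

Let $N=(N_s,N_l)$ be a pair of integers $\ge3$. Let $f$ be $E$ times a Laurent
polynomial in $x$. We call $f$ \emph{$N$-quasi-invariant} in $x$ if
\[
(T_{-ja^\vee}-1)f=0\quad\text{on } x^a=q^j\qquad(a\in R,\ |j|\le N_a).
\]
On this divisor, the shift by $-ja^\vee$ agrees with the reflection $s_a$.

We use the following theorem of Chalykh \cite[\S\S3--5]{Ch}; see also
\cite[\S3]{CE}. There is a function $\psi_N$ with these properties.
\begin{itemize}
\item $\psi_N/E$ is a Laurent polynomial in $x$ and $y$. Its Newton polygons are
$\cv(W\rho_N)$ in $x$ and $\cv(W\rho_N^\vee)$ in $y$.
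\item $\psi_N$ is $N$-quasi-invariant in $x$ and in $y$, and
$\psi_N(wx,wy)=\psi_N(x,y)$.
\item The coefficient of $y^{-\rho_N^\vee}$ in $\psi_N/E$ is
$B_N(x)=x^{-\rho_N}\prod_{a>0}(qx^a)_{N_a}$. The coefficient of $x^{-\rho_N}$ is
$B_N^\vee(y)$.
\item $\psi_N$ satisfies the eigenvalue equation of Section 2 with $k=-N$.
\end{itemize}
Consequently
\begin{equation}\label{BA}
\Phi_{-N}=\psi_N/\Delta_N^\vee(y),\qquad
\Delta_N(x)=\prod_{a>0}\ \prod_{j=-N_a}^{N_a}(x^{-a/2}-q^jx^{a/2}).
\end{equation}
The polynomial $\Delta_N$ is anti-invariant under $W$.

\begin{lem}\label{qi}
Let $D=\sum_\gamma d_\gamma T_{\gamma^\vee}+d_0$ be admissible, and let $f$ be
$N$-quasi-invariant.
\begin{enumerate}
\item[(a)] $Df/E$ is a Laurent polynomial.
\item[(b)] Suppose that, for $1\le j\le N_a+1$, the coefficient $d_\gamma$
vanishes on $x^a=q^j$ whenever $j+\br{a,\gamma^\vee}>N_a$. Suppose also that
$d_0$ vanishes on $x^a=q^{N_a+1}$. Then $Df$ is $(N+1)$-quasi-invariant.
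\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $D=\sum_\gamma d_\gamma(T_{\gamma^\vee}-1)+d$, where $d$ is a Laurent
polynomial. The pole on $qx^\gamma=1$ is cancelled by a zero of
$(T_{\gamma^\vee}-1)f$. On $x^a=1$, the residues of $d_\gamma$ and
$d_{s_a\gamma}$ are opposite, and $T_{\gamma^\vee}f=T_{s_a\gamma^\vee}f$.

(b) By the invariance of $D$, on $x^a=q^j$ we have
\[
(T_{-ja^\vee}-1)Df=\sum_\gamma d_\gamma T_{\gamma^\vee}
\bigl(T_{-(j+\br{a,\gamma^\vee})a^\vee}-1\bigr)f+d_0(T_{-ja^\vee}-1)f ,
\]
provided that the coefficients are regular there. Each term vanishes, either by
quasi-invariance or by hypothesis.

The coefficients fail to be regular only when $a$ is long and $j=1$. In that
case use the form of $D$ from (a). The regular terms cancel as before, and there
remains
\[
-\bigl(d_a(xq^{-a^\vee})+d_{-a}(x)\bigr)(T_{-a^\vee}-1)f .
\]
The first factor is invariant under the reflection $x\mapsto s_a(xq^{-a^\vee})$,
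whose fixed divisor is $x^a=q$. So it is regular there, while the second factor
vanishes.
\end{proof}

\begin{lem}\label{raise}
The operator $U=\Delta_{N+1}\,L(N_l+1)\,\Delta_N^{-1}$ is admissible and
satisfies the hypotheses of Lemma \ref{qi}(b).
\end{lem}

\begin{proof}
The operator is invariant, and
\[
d_\gamma=(qx^\gamma)^2(qx^\gamma-q^{-N_l-1})\,c_\gamma\,
\frac{\Delta_{N+1}(x)}{\Delta_N(xq^{\gamma^\vee})}.
\]
The numerator of the fraction has simple zeros on $x^a=q^j$ for $|j|\le N_a+1$.
Its denominator has them for $|j+\br{a,\gamma^\vee}|\le N_a$. So the only pole of
the fraction is $x^\gamma=q^{-N_l-2}$, and the factor $qx^\gamma-q^{-N_l-1}$
cancels it. This also gives the required zeros of $d_\gamma$. Those of $d_0$
come from the factor $\Delta_{N+1}/\Delta_N$.

It remains to see that $d_0+d_\gamma$ is regular on $qx^\gamma=1$. This divisor
is fixed by the reflection $\sigma(x)=s_\gamma(xq^{\gamma^\vee})$, and
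$\Delta_N$ has a simple zero on it. Hence
\[
\Delta_N(xq^{\gamma^\vee})/\Delta_N(x)=-\Delta_N(\sigma x)/\Delta_N(x)
\]
equals $1$ there. So the residues cancel for $U$, as they do for $L(N_l+1)$.
\end{proof}

\begin{lem}\label{polygon}
Let $G\ne0$ be $N$-quasi-invariant in $y$, with coefficients rational in $x$.
Then the Newton polygon of $G/E$ in $y$ is the Minkowski sum of
$\cv(W\rho_N^\vee)$ and a lattice polygon, which may be a segment or a point.
\end{lem}

\begin{proof}
Fix $a$, and group the monomials of $G/E$ along the lines parallel to $a^\vee$.
The conditions attached to $a$ hold for each line separately. Write the part on
one line as $y^\nu p(y^{a^\vee})$, where $p$ is a polynomial with $p(0)\ne0$.
The conditions read
\[
p(q^j)=w^jp(q^{-j})\qquad(1\le j\le N_a),\qquad w=q^{-\br{a,\nu}}x^{-a}.
\]
The determinant of $(q^{ij}-w^jq^{-ij})_{0\le i<N_a,\,1\le j\le N_a}$ is nonzero,
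since at $w=0$ it is a Vandermonde determinant. So $\deg p\ge N_a$.

Thus both edges of the polygon parallel to $a^\vee$ contain a translate of
$[0,N_aa^\vee]$. The edges of $\cv(W\rho_N^\vee)$ are exactly such translates.
Subtracting them gives the edges of the other summand.
\end{proof}

We now compare
\[
F_1=L(-N_l-1)\,\psi_{N+1},\qquad
F_2=U^\vee\psi_N=\Delta^\vee_{N+1}\,L^\vee(N_s+1)\,(\Delta_N^\vee)^{-1}\psi_N .
\]
By Lemmas \ref{qi} and \ref{raise}, both are $E$ times a Laurent polynomial in
$x$ and $y$. Both are invariant under the diagonal action of $W$. Both are
$(N+1)$-quasi-invariant in $y$; for $F_1$ this holds because $L$ acts only on $x$.

Put
\[
\omega=\rho_{N+1}^\vee+\theta^\vee=\rho_N^\vee+2\rho^\vee-\eta^\vee .
\]
By Lemma \ref{order}(a) and $W$-invariance, the exponents of $F_1/E$ and $F_2/E$
lie in $\cv(W(\rho_N+\eta))$ for $x$, and in $\cv(W\omega)$ for $y$. By
\eqref{cminus}, the coefficient of $y^{-\omega}$ in $F_1/E$ is
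\[
\frac{q^2x^\theta(1-q^{N_l}x^\theta)\,B_{N+1}(xq^{-\theta^\vee})}
{(1-x^\theta/q)\prod_{a>0,\,a\ne\alpha}(1-x^a)}
\doteq x^{-\eta}(1-q^{N_s+1}x^\alpha)B_N(x).
\]
By Lemma \ref{order}(c), the same coefficient in $F_2/E$ is found, up to a
constant, by applying $T^\vee_{-\eta}(1-T^\vee_\alpha)$ to
$Ey^{\rho_{N+1}^\vee}B_N(x)$. This gives the same function of $x$.

So for a suitable constant $c\ne0$, the function $G=F_1-cF_2$ has no term at any
vertex of $\cv(W\omega)$. Suppose that $G\ne0$. By Lemma \ref{polygon}, its
polygon in $y$ is $\cv(W\rho^\vee_{N+1})+Z$. Here $Z$ is a lattice polygon inside
the hexagon $\cv(W\theta^\vee)$ that contains none of its vertices. Hence
$Z=\{0\}$.

Subtract a multiple of $\psi_{N+1}$ to remove one vertex, and apply Lemma
\ref{polygon} again. We get $G=h(x)\psi_{N+1}$ with $h$ rational. Both
$hB_{N+1}(x)$ and $hB_{N+1}(x^{-1})$ are Laurent polynomials, and
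$B_{N+1}(x)$ and $B_{N+1}(x^{-1})$ are coprime. So $h$ is a Laurent polynomial.
This is impossible, because $\cv(W(\rho_N+\eta))$ contains no translate of
$\cv(W\rho_{N+1})$.

Thus $F_1\doteq F_2$. By \eqref{BA}, this is Proposition \ref{contig} for
$k=-N-1$. Normalize both sides of the proposition to have leading coefficient
$1$. By \eqref{poly}, their coefficients are Laurent polynomials in $t_s,t_l$.
They agree on a Zariski dense set, so they agree for all $k$.\qed

\section{Proof of Proposition \ref{wave}}

We first show that the conjugating operator is characterized by a three-term
recursion. We then solve this recursion. Let
\[
\chi=u+v+\frac uv+\frac vu+\frac1u+\frac1v
\]
be the sum of $x^a$ over the short roots. We work in the ring
$\C(u,v)[[T_u,T_v]]$ with $T_uT_v$ inverted, and give $T_u^mT_v^n$ the degree
$m+n$. Every $Q_n$ is invertible in this ring.

\begin{lem}\label{rel}
Put $V=qQ_2Q_3^{-1}$. Then $Q_3Q_2=q^{-2}Q_2Q_3$, and
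\begin{equation}\label{serre}
\chi V^2-(1+q)V\chi V+qV^2\chi=0 .
\end{equation}
\end{lem}

\begin{proof}
The substitution $T_{\gamma^\vee}\mapsto qx^\gamma T_{\gamma^\vee}$ is an
automorphism, namely conjugation by a Gaussian. It fixes $\chi$ and sends $Q_n$
to $Q_{n+1}$. So we may replace $(Q_2,Q_3)$ by $(Q_{-1},Q_0)$.

The monic Macdonald polynomials $P_\mu$ \cite{Mac} are analytic in $(t_s,t_l)$
near $(0,0)$, as is their weight function. Their values $W_\mu$ at $(0,0)$ are
orthogonal for the form $(f,g)=\mathrm{CT}(fg\nabla)$. Here
$\nabla=\prod_{a\in R}(x^a)_\infty$ and $\mathrm{CT}$ is the constant term. The
function $c_\gamma\nabla$ is holomorphic, and $T_{-\gamma^\vee}$ sends it to
$c_{-\gamma}\nabla$. Hence $(Q_nf,g)=(f,Q_{-n}g)$ for invariant $f$ and $g$.

By Lemma \ref{order}, for $n=0,\pm1$ the polynomial $Q_nW_\mu$ is a combination
of the $W_\lambda$ with $\lambda\le\mu-n\theta$. By adjointness, only
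$\lambda=\mu-n\theta$ occurs. Comparing lowest terms, we get
\[
Q_0W_\mu=q^{-\br{\mu,\theta^\vee}}W_\mu,\qquad
qQ_{-1}W_\mu=q^{-\br{\mu,\theta^\vee}}W_{\mu+\theta}.
\]
So on the invariant polynomials, $Q_0Q_{-1}=q^{-2}Q_{-1}Q_0$ and
$VW_\mu=W_{\mu+\theta}$.

Next we use the Pieri formula \cite[\S5.3]{Mac}. For
$\widehat P_\mu=P_\mu/P_\mu(q^{\rho_k^\vee})$ it reads
\[
\bigl(\chi-\chi(q^{\rho_k^\vee})\bigr)\widehat P_\mu=\sum_{a\ \mathrm{short}}
A^\vee_{a^\vee}(q^{\mu+\rho_k})\,(\widehat P_{\mu+a}-\widehat P_\mu).
\]
Take $\mu$ far from the walls, and put $X=q^{\br{\mu,\alpha^\vee}}$ and
$Y=q^{\br{\mu,\beta^\vee}}$. We claim that
$\chi W_\mu=\sum_ah_a(X,Y)W_{\mu+a}+h_0(X,Y)W_\mu$, where all the $h$ are
polynomials of degree at most one in $Y$.

As $t\to0$ we have $q^{\br{\mu,\rho_k^\vee}}P_\mu(q^{\rho_k^\vee})\to1$. So the
product formula for $A^\vee_{a^\vee}$ gives
\[
h_a=\prod_{0\le i<-\br{a,\alpha^\vee}}(1-q^{-i}X)
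\prod_{0\le i<-\br{a,\beta^\vee}}(1-q^{-i}Y),
\]
and here $\br{a,\beta^\vee}\ge-1$. The coefficient of $P_\mu$ in $\chi P_\mu$ is
$t_s^{-2}t_l^{-1}$ times a power series in $t_s$, $t_l$, $t_sX$ and $t_lY$. Its
constant term in $t$ is $h_0$, which therefore has degree at most one in $Y$.
This proves the claim.

Adding $\theta$ to $\mu$ fixes $X$ and multiplies $Y$ by $q$. So the left side of
\eqref{serre} kills $W_\mu$. A finite difference operator that kills all such
$W_\mu$ is zero, as one sees from a lowest term of its expansion in $x$. This
proves the commutation relation. It also proves \eqref{serre}, which becomes an
identity of finite difference operators after multiplication by $Q_0^2$ on both
sides.
\end{proof}

For a function $f=f(u,v)$, put
\[
D[f]=\frac{f(u,v)}{1-v/u}\,T_u+\frac{f(v,u)}{1-u/v}\,T_v,\qquad
H(f)=\chi+D[(1+v)f].
\]
Let $\mathsf g$ be the automorphism that fixes functions and satisfies
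\[
\mathsf g(T_u)=-q^{-2}u^{-3}v\,T_u,\qquad \mathsf g(T_v)=-q^{-2}v^{-3}u\,T_v .
\]
Then $\mathsf g(T_u^mT_v^n)=g_{mn}T_u^mT_v^n$. Put
$z_n=q^{n-1}(uv)^{4-n}T_u^{-1}T_v^{-1}$.

\begin{lem}\label{char}
There is an element $J\in\C(u,v)[[T_u,T_v]]$ with constant term $1$ such that
\[
\Pi^{-1}Q_n\Pi=Jz_nJ^{-1}\quad(n=2,3),\qquad J^{-1}\chi J=\mathsf g(H(1)).
\]
\end{lem}

\begin{proof}
Put $w=v^2/u$. By \eqref{cminus},
\begin{gather*}
\Pi^{-1}Q_n\Pi=z_n\bigl(1+s_n(u,v)T_v+s_n(v,u)T_u+\text{terms of degree}\ge2\bigr),\\
s_n(u,v)=-\frac{(qw)^{n-3}}{(1-u/v)(1-qw)(1-q^2w)} .
\end{gather*}
Hence $\Pi^{-1}V\Pi$ is $uv$ plus terms of positive degree. An element $O$ of
degree $d$ satisfies $O\,uv=q^duv\,O$. So the equation $\Pi^{-1}V\Pi\,J=J\,uv$
can be solved degree by degree. It has a unique solution with constant term $1$,
and this solution is symmetric in $u$ and $v$.

By Lemma \ref{rel}, $Q_nV=q^{-2}VQ_n$ for $n=2,3$. Therefore
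$J^{-1}\Pi^{-1}Q_n\Pi J$ is homogeneous of degree $-2$, so it equals $z_n$. In
the same way, \eqref{serre} shows that the degree $d$ part of $J^{-1}\chi J$ is
killed by $(q^d-1)(q^d-q)$. So it vanishes for $d\ge2$.

Let $b$ be the coefficient of $T_v$ in $J$. The equation
$\Pi^{-1}Q_n\Pi J=Jz_n$ gives $s_n=q^{4-n}b(qu,qv)-b(u,v)$ for $n=2,3$. Thus
\[
b=\frac{s_2-qs_3}{q-1}=\frac1{(1-q)\,qw\,(1-u/v)(1-qw)} .
\]
We also have
\begin{equation}\label{diff}
\chi(u,v)-\chi(u,q^lv)=-\frac{(1+u)(1-q^l)(1-q^lw)}{q^lv}.
\end{equation}
So the coefficient of $T_v$ in $J^{-1}\chi J$ is
\[
\bigl(\chi(u,v)-\chi(u,qv)\bigr)b=-q^{-2}v^{-3}u\,\frac{1+u}{1-u/v}.
\]
By symmetry, $J^{-1}\chi J=\mathsf g(H(1))$.
\end{proof}

Thus $J_0=\mathsf g^{-1}(J)$ satisfies
\begin{equation}\label{rec}
\chi J_0=J_0H(1).
\end{equation}
This equation and the constant term determine $J_0$, because
$\chi(u,v)\ne\chi(q^mu,q^nv)$ for $(m,n)\ne(0,0)$. We solve it by means of the
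following factorized intertwiner.

\begin{lem}\label{chain}
For a parameter $z$, put
\[
\mathcal B=(zD[1])_\infty\,(zu/v)_\infty(zv/u)_\infty\,(zD[v])_\infty\,(zu)_\infty(zv)_\infty .
\]
Then $\mathcal B\,H(1)=H\bigl(1-z/(qu)\bigr)\,\mathcal B$.
\end{lem}

\begin{proof}
We show that conjugation by the four factors, starting from the right, changes
the argument of $H$ as follows:
\[
1\ \longmapsto\ 1-zu\ \longmapsto\ 1-\frac{zv}{qu}\ \longmapsto\ 1-\frac{zu}v\
\longmapsto\ 1-\frac z{qu}.
\]
The first and third steps are immediate. For the other two, let $g=v$ or $g=1$,
and put
\[
p=D[g],\qquad r=D[gu],\qquad s=D[g/u],\qquad e=u+v,\qquad f=\frac1u+\frac1v .
\]
Comparing the coefficients of $T_u^2$, $T_uT_v$ and $T_v^2$, one finds
\[
pr=q\,rp,\qquad ps=q^{-1}sp,\qquad D[1]D[v]=D[v]D[1].
\]
Also $[p,e]=(q-1)r$ and $[p,f]=(q^{-1}-1)s$. It follows that
$[p^n,e]=(q^n-1)rp^{n-1}$ and $[p^n,f]=(q^{-n}-1)sp^{n-1}$. Hence the conjugation
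$O\mapsto(zp)_\infty O\,(zp)_\infty^{-1}$ acts by
\[
e-zr\longmapsto e,\qquad f\longmapsto f-\frac zq\,s,
\]
and it fixes $p$ and $D[1+v]$.

Since $\chi+2=e+fe+f$ and $D[gu/v]=fr-p$, we have
\[
H(1-zgu/v)+2=(1+f)(e-zr)+f+D[1+v]+zp .
\]
The conjugate of the right-hand side is
\[
\chi+2-\frac zq\,s\,(e+1)+D[1+v]+zp .
\]
As $s\,(e+1)=D[g(qu+v+1)/u]$, this equals $H\bigl(1-zg/(qu)\bigr)+2$. The case
$g=v$ is the second step, and the case $g=1$ is the fourth.
\end{proof}

\begin{lem}\label{explicit}
We have $J_0=\sum C_{mn}T_u^mT_v^n$ and $J_0^{-1}=\sum\overline C_{mn}T_u^mT_v^n$.
\end{lem}

\begin{proof}
First,
\[
D[1]^n=\sum_{i+j=n}\frac{(q)_n}{(q)_i(q)_j\,(q^{j-i+1}v/u)_i\,(q^{i-j+1}u/v)_j}\,T_u^iT_v^j .
\]
Indeed, with $\xi=u/v$, the induction step reduces to
\[
(1-q^{i+j})(1-q^{i-j}\xi)=(1-q^i)(1-q^i\xi)+(1-q^j)(q^i-q^{i-j}\xi).
\]
The automorphism $T_u\mapsto vT_u$, $T_v\mapsto uT_v$ sends $D[1]$ to $D[v]$. So
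Euler's expansion of $(\,\cdot\,)_\infty$ gives
\begin{equation}\label{exp}
\begin{split}
(zD[1])_\infty&=\sum_{i,j}z^{i+j}e_{ij}(u/v)\,T_u^iT_v^j,\\
(zD[v])_\infty&=\sum_{r,s}z^{r+s}q^{rs}v^ru^s\,e_{rs}(u/v)\,T_u^rT_v^s .
\end{split}
\end{equation}

Fix a generic point $(u_0,v_0)$, and let $\delta_{mn}$ be evaluation at
$(q^mu_0,q^nv_0)$. Our operators act from the right on formal sums of the
$\delta_{mn}$. Take $z=qu_0$. On the line $u=u_0$, the coefficient of $T_u$ in
$H(1-z/(qu))$ vanishes, and the coefficient of $T_v$ is $1+u_0$. By \eqref{diff},
the sum
\[
\ell=\sum_{l\ge0}\frac{(-v_0)^lq^{\binom{l+1}2}}{(q)_l(qv_0^2/u_0)_l}\,\delta_{0l}
\]
therefore satisfies $\ell\,H(1-z/(qu))=\chi(u_0,v_0)\,\ell$. Lemma \ref{chain}
gives $\ell\mathcal B\,H(1)=\chi(u_0,v_0)\,\ell\mathcal B$.

Now multiply out $\ell\mathcal B$ using \eqref{exp}, and divide by the
coefficient of $\delta_{00}$. The result is $\sum C_{mn}(u_0,v_0)\delta_{mn}$,
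with $C_{mn}$ as in \eqref{C}. So $\sum C_{mn}T_u^mT_v^n$ satisfies \eqref{rec},
and it equals $J_0$.

For the inverse, define an anti-automorphism $*$ by $u^*=1/u$, $v^*=1/v$ and
\[
T_u^*=\frac{-u}{u-v}\,T_u\,(u-v),\qquad T_v^*=\frac{-v}{u-v}\,T_v\,(u-v).
\]
Then $D[f]^*=D\bigl[v\,f\bigl(1/(qu),1/v\bigr)\bigr]$, so $*$ fixes $\chi$ and
$H(1)$. By \eqref{rec}, $J_0J_0^*$ commutes with $\chi$. Its constant term is
$1$, so it equals $1$. Finally, $(C_{mn}T_u^mT_v^n)^*=\overline C_{mn}T_u^mT_v^n$.
\end{proof}

By Lemma \ref{explicit}, $K=\Pi J$ and $\overline K=J^{-1}\Pi^{-1}$. Proposition
\ref{wave} now follows from Lemma \ref{char}.\qed

\section{Macdonald polynomials}

Theorem \ref{main} and \eqref{Phi} give the Taylor series of the rational
functions $\Gamma_\lambda$. Both kinds of elementary solutions follow.

\begin{cor}
\begin{enumerate}
\item[(a)] For generic $k$ and every dominant weight $\mu$, the Macdonald
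polynomial of type $G_2$ is
$P_\mu=\sum_{\lambda}\Gamma_\lambda(q^{-\mu-\rho_k})\,x^{\lambda-\mu}$, with
$\Gamma_\lambda$ determined by \eqref{formula}.
\item[(b)] Chalykh's Baker--Akhiezer function of type $G_2$ is
\[
\psi_N\doteq\Delta_N^\vee(y)\,\Lambda^\vee(1,1+N_s)\,
\Lambda(N_s-N_l,-N_l)\,\Phi_{(0,\,N_s-N_l)} .
\]
So each of its coefficients is a finite $q$-hypergeometric multisum, in which the
number of summations does not depend on $N$.
\end{enumerate}
\end{cor}

\begin{proof}
At $y=q^{-\mu-\rho_k}$ we have $Ex^{\rho_k}=x^{-\mu}$, and the eigenvalue is that
of $P_\mu$. For generic $k$ the recursion of Section 2 has nonzero denominators
at this point. This gives (a). Part (b) is \eqref{formula} combined with
\eqref{BA}.
\end{proof}

\section{Final comment}

We have proved \eqref{formula} as an identity of power series, whose sum
converges by \cite{St2}. We do not claim that the $23$-fold sum converges
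absolutely in every order of summation, or that $23$ is the least possible number.

The argument uses a special feature of $G_2$, namely $\rho_{(1,1)}=\theta+\eta$.
It allows a shift of both multiplicities to be shared between two
quasi-minuscule operators, one in $x$ and one in $y$. No such identity holds for
$F_4$, $E_6$, $E_7$ or $E_8$, and we have no formula for these types. We have
also not treated the twisted form of $G_2$, in which the base $q$ depends on the
root length.

\end{document}
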